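\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}

\begin{document}

\title{A direct comparison map for framed configuration spaces of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campos, Ducoulombier, Idrissi and Willwacher gave a graphical real model for the framed configuration spaces of a closed oriented manifold, together with the action of the framed little discs operad. We prove their theorem by writing down a single comparison map. It commutes strictly with all compositions, once a universal connection is adjoined to the forms on the operad.
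\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented smooth manifold of dimension $n\ge2$, and let $G=\SO(n)$. Configurations of $r$ points in $M$, each carrying an oriented orthonormal frame, have a compactification $\FM_M^{\fr}(r)$. These spaces form a right module over the framed Fulton--MacPherson operad $\FM_n^{\fr}$. It is a version of the module of disc embeddings, from which manifold calculus recovers embedding spaces \cite{BW}. This note concerns its real homotopy type.

Kontsevich's graph cooperad $\Graphs_n$ is a real model of $\FM_n$ \cite{K99,LV}. Models of the unframed spaces $\FM_M(r)$ were found by Campos--Willwacher \cite{CW} and Idrissi \cite{I}, and a model $\Graphs_n^{\fr}$ of $\FM_n^{\fr}$ by Khoroshkin--Willwacher \cite{KW}. Campos, Ducoulombier, Idrissi and Willwacher \cite{CDIW} then defined a comodule $\Graphs_M^{\fr}$ over $\Graphs_n^{\fr}$ and showed that the pair is a model of $(\FM_M^{\fr},\FM_n^{\fr})$. Their proof strictifies the forms on $G$ and maps $H(G)$ into the result by obstruction theory. It builds a homotopy between two maps from a graph complex with three types of edges, and reaches the framed operad through Boardman--Vogt resolutions.

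We show that these steps can be omitted. Let $\Omega$ denote piecewise semi-algebraic forms, and let $W$ be the Weil algebra of $G$, enlarged by a contractible factor.

\begin{thm}[See Theorem~\ref{thm:main}]
There are quasi-isomorphisms of homotopy Hopf cooperads and comodules
\[
(\Graphs_M^{\fr},\Graphs_n^{\fr})\longrightarrow
\bigl(\Omega(\FM_M^{\fr}),\,W\otimes\Omega(\FM_n^{\fr})\bigr)\longleftarrow
\bigl(\Omega(\FM_M^{\fr}),\,\Omega(\FM_n^{\fr})\bigr).
\]
The same holds with $\Graphs_n$ and $\FM_n$ in place of the framed operads, compatibly with the actions of $G$.
\end{thm}

Here is the idea. We label the edges of a tree by connections, so that a rotation $g$ turns $\theta$ into its gauge transform $\theta^g$. A choice of Chern--Simons forms attaches to each connection an algebraic frame $p(\theta)$. We represent $g$ by $p(\theta)^{-1}p(\theta^g)$, and a configuration by its equivariant integrals read in the frame $p(\theta)$. Compatibility with composition is then the cancellation $pp^{-1}=1$. No equivariance is required of $p$, so there is no obstruction to its existence.

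Several ingredients are borrowed. The Weil algebra plays its classical role of forms on $EG$ (see \cite{FH}), and our labelled trees are a de Rham version of the \v Cech nerve of $EG\to BG$, in the sense of Segal \cite{S}. A contractible factor shared by a whole tree already appears in \cite{CDIW}. The framed operad is related to homotopy orbits, tree by tree, in \cite{BCH}. Propagators built from a connection go back to Bott--Cattaneo \cite{BC}. The new point is to use the nerve on the algebraic and geometric sides at once.

Apart from standard facts we use Theorems~\ref{thm:K}, \ref{thm:KW} and \ref{thm:CW} below, which are also inputs of \cite{CDIW}. None of them concerns an operad acting on configurations in $M$. From \cite{CDIW} itself we take only definitions.

Section~\ref{sec:back} contains the recollections. Section~\ref{sec:fib} records how configuration space integrals behave under insertion, and Section~\ref{sec:framed} proves the theorem. Section~\ref{sec:prop} discusses the choice of propagator. Appendix~\ref{app} reconciles the conventions of our references.

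\section{Background and recollections}\label{sec:back}

We work over $\R$. Our differential graded commutative algebras (dgcas) are $\mathbb Z$-graded. Signs and orientations follow \cite{LV,CDIW}.

\subsection{Compactifications and forms}

Realize $M$ as a Nash submanifold of a Euclidean space, with oriented orthonormal frame bundle $\Fr_M$. For $r\ge0$ let $\FM_n(r)$ and $\FM_M(r)$ be the compactified configuration spaces of $\R^n$ (modulo translation and scaling) and of $M$. Put
\[
\FM_n^{\fr}(r)=\FM_n(r)\times G^r,\qquad \FM_M^{\fr}(r)=\FM_M(r)\times_{M^r}\Fr_M^r .
\]
The group $G$ acts on each frame from the right. An element of $\FM_n(s)$ is inserted at the $i$-th point by means of the $i$-th frame, which the new points inherit.

On compact semi-algebraic sets, $\Omega$ is naturally quasi-isomorphic to Sullivan's forms \cite{HLTV}. Forms to be integrated are chosen in the quasi-isomorphic subalgebra of trivial forms \cite[Appendix C]{CW}. Integration along the maps that forget points satisfies base change and the formulas of Fubini and Stokes \cite[\S8]{HLTV}. It also satisfies the \emph{dimension rule}: an integral vanishes if its integrand is pulled back from a bundle with fibers of smaller dimension.

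\subsection{Homotopy cooperads and comodules}\label{sec:trees}

We use the notion of model of \cite[\S2.2]{CDIW}. A (nonunital) homotopy Hopf cooperad assigns a dgca $D(T)$ to each rooted tree. Isomorphisms, edge contractions and edge cuts act by a contravariant functor, and each cut gives a quasi-isomorphism $D(T_1)\otimes D(T_2)\to D(T)$. A comodule extends $D$ to trees whose bottom vertex is marked. A strict Hopf cooperad gives an example by tensoring over the vertices. An operad in spaces gives one by taking forms on the product over the vertices. The former is a \emph{model} of the latter if a zigzag of tree-wise quasi-isomorphisms joins them, and likewise for comodules.

To treat the group actions at the same time, we allow two kinds of unmarked vertices. A \emph{round} vertex with $r$ inputs is labelled by $\FM_n(r)$. A \emph{square} vertex has one input and is labelled by $G$. A marked vertex is labelled by $\FM_M^{\fr}(r)$, and has no output edge. Let $X(T)$ be the space of labellings of $T$. The following \emph{moves} give maps $X(T)\to X(T')$.
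\begin{enumerate}
\item[(M1)] Contract an edge whose ends are both round, or both square, or whose lower end is marked, and compose the labels.
\item[(M2)] Push a square vertex through the round vertex above it, by $(g,x)\mapsto(gx;g,\dots,g)$.
\item[(M3)] Forget a square vertex lying between another vertex and a leaf.
\end{enumerate}
Each edge of $T'$ corresponds to an edge of $T$. In (M2) the edges adjacent to the new round vertex correspond to the edge below the old square. In (M3) the new leaf corresponds to the edge below the square.

Trees without squares describe the pair $(\FM_M^{\fr},\FM_n)$. Moves involving squares describe $G$ and its actions on this pair. Trees with one square on each input of each round vertex, and no other squares, describe $(\FM_M^{\fr},\FM_n^{\fr})$: composition there is (M2) followed by moves (M1). We will construct maps that commute with all isomorphisms, moves and cuts.

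\subsection{Kontsevich's graphs}

The space $\Graphs_n(r)$ is spanned by graphs with $r$ numbered external vertices and any number of internal vertices of degree $-n$. Edges $\epsilon_{jk}=(-1)^n\epsilon_{kj}$ have degree $n-1$. Tadpoles $\epsilon_{jj}$ and multiple edges are allowed. A graph is zero if it has a univalent internal vertex or a component without external vertices. The product glues external vertices. The differential $\delta$ contracts non-tadpole edges having an internal end.

Cocomposition collapses a given set of external vertices, together with an arbitrary set of internal ones, to a vertex $*$. An edge with both ends in the collapsed set is transformed by
\begin{equation}\label{eq:collapse}
\epsilon_{jk}\longmapsto\epsilon_{**}\otimes1+1\otimes\epsilon_{jk},
\end{equation}
and the other edges stay in the first factor.

\begin{thm}[\cite{K99,LV}]\label{thm:K}
Put the round unit volume form of $\FM_n(2)=S^{n-1}$ on each edge, and $0$ on each tadpole. Integrating out the internal vertices gives a quasi-isomorphism $\Graphs_n(r)\to\Omega(\FM_n(r))$.
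\end{thm}

Let $\GC_n^+$ be the dg Lie algebra of series of connected graphs without tadpoles or cut vertices and with all valences at least $3$, to which the one-vertex tadpole $\sL$ is added for even $n$. It acts on $\Graphs_n$ by derivations of the product and of the cocomposition \cite{W,KW}. The element $\gamma\cdot\Gamma$ is a signed sum of two kinds of terms. Either one collapses a copy of $\gamma$ containing at most one external vertex, or one keeps a subgraph $\Gamma'$ containing all external vertices with $\Gamma/\Gamma'\cong\gamma$. For $\sL$ this amounts to deleting a non-tadpole edge. The action lowers the number of edges, so all series below act by finite sums.

The tadpole has degree $1-n$. Any other $\gamma$ has $v\ge2$ vertices and $q\ge3v/2$ edges, so
\begin{equation}\label{eq:deg}
|\gamma|=n(v-1)-(n-1)q\le-n-\tfrac12(n-3)v .
\end{equation}

\subsection{The equivariant propagator}

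Let $\fg=\mathfrak{so}_n$. The Weil algebra $W\fg$ is the free dgca on the entries of a $\fg$-valued element $\theta$ of degree $1$. It is acyclic. Put $F=d\theta+\theta^2$ and $\theta^g=g^{-1}\theta g+g^{-1}dg$. The gauge invariant elements of $W\fg$ are the invariant polynomials in $F$. They form the polynomial algebra $H=H(BG)$ on Pontryagin classes and, for even $n$, the Euler class $E$. For odd $n$ we put $E=0$.

For $x\in S^{n-1}$ let $Dx=dx+\theta x$. Chern's angular form \cite{C} is the element of $W\fg\otimes\Omega(S^{n-1})$ given by
\[
\rho(\theta,x)=\sum_{0\le k<n/2}c_k\sum_{\sigma\in S_n}(-1)^\sigma
x_{\sigma_1}Dx_{\sigma_2}\cdots Dx_{\sigma_{n-2k}}
F_{\sigma_{n-2k+1}\sigma_{n-2k+2}}\cdots F_{\sigma_{n-1}\sigma_n}.
\]
The constants are such that $\int_{S^{n-1}}\rho=1$ and $d\rho=-E$. The formula shows that
\begin{equation}\label{eq:rho}
\rho(\theta,-x)=(-1)^n\rho(\theta,x),\qquad \rho(\theta,gx)=\rho(\theta^g,x).
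\end{equation}
Let $Z\in H\hotimes\GC_n^+$ take the value $-E$ on $\sL$, and the value $\int_{\FM_n(v)}\prod_{jk}\rho_{jk}$ on a graph with $v\ge2$ vertices and edges $jk$. These integrals lie in $H$ by \eqref{eq:rho}. Let
\[
m=-E\,\sL\quad(n\text{ even}),\qquad
m=\sum_{j\ge1}\frac{P^j}{2^{2j+1}(2j+1)!}\,\Theta_{2j+1}\quad(n\text{ odd}).
\]
Here $P$ is the top Pontryagin class, of degree $2n-2>n$ and normalized as in \cite{KW}, and $\Theta_q$ has two vertices and $q$ edges.

\begin{thm}[\cite{KW}]\label{thm:KW}
The elements $Z$ and $m$ are gauge equivalent Maurer--Cartan elements of $H\hotimes\GC_n^+$. Thus $e^\xi(\delta+m)=(\delta+Z)e^\xi$ for some $\xi\in H\hotimes\GC_n^+$ of degree $0$.
\end{thm}

For $n=2$ one has $Z=m$ by Kontsevich's vanishing lemma \cite[\S6.6]{K03}, and we take $\xi=0$. For $n\ge3$, the bound \eqref{eq:deg} and the vanishing of $H$ in odd degrees show that
\begin{equation}\label{eq:xi}
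\text{all coefficients of $\xi$ lie in }H^{>n}.
\end{equation}

\subsection{Graphical models for $\FM_M$}

Choose linear representatives $\iota\colon H(M)\to\Omega(M)$ with $\iota(1)=1$, and let $\Delta\in H(M)^{\otimes2}$ be the diagonal class. A \emph{propagator} is an $(n-1)$-form $\varphi$ on $\FM_M(2)$ satisfying
\[
\varphi_{21}=(-1)^n\varphi_{12},\qquad d\varphi=-\iota(\Delta),\qquad \textstyle\int_2\varphi_{12}\,\iota(\alpha)_2=0\quad\text{for }\alpha\in H(M).
\]
Its restriction to the sphere bundle $\partial\FM_M(2)$ must have fiber integral $1$, and be round on the fibers if $n=2$.

Let $a$ be a Nash connection on $\Fr_M$, for instance that of Levi-Civita. By \eqref{eq:rho}, the form $\rho(a,\cdot)$ descends to the sphere bundle. The construction of \cite[Proposition 8]{CW} starts from an angular form and alters it on the boundary only by a form from $M$. It therefore gives an \emph{adapted} propagator, meaning that
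\[
\varphi|_{\partial\FM_M(2)}=\rho(a,\cdot)+\beta\quad\text{with }\beta\in\Omega(M).
\]
We fix one; other propagators are discussed in Section~\ref{sec:prop}. We also fix $\eta\in\Omega^{n-1}(M)$ with $d\eta=\iota(E(M))-\iota(\Delta)|_M$. For odd $n$, symmetry forces $\beta=0$, and we take $\eta=0$.

The dgca $\Graphs_M(r)$ is spanned by graphs as above whose vertices are decorated by the symmetric algebra $S(\tilde H(M))$. Its differential is the sum of edge contraction and of the derivation
\begin{equation}\label{eq:cut}
\epsilon_{jk}\mapsto-\Delta_{jk}\quad(j\ne k),\qquad\epsilon_{jj}\mapsto E(M)_j-\Delta_{jj}.
\end{equation}
Define $\omega_M$ by putting $\varphi$ on edges, $\eta$ on tadpoles and $\iota$ on decorations, and integrating out the internal vertices. In $\Graphs_M$, a component without external vertices is identified with its integral. A graph with an undecorated univalent internal vertex is zero.

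\begin{thm}[\cite{CW}]\label{thm:CW}
The map $\omega_M\colon\Graphs_M(r)\to\Omega(\FM_M(r))$ is a quasi-isomorphism of dgcas.
\end{thm}

Let $\chi_i\colon H\to\Graphs_M(r)$ send a polynomial generator $c$ to the characteristic class $c(M)$, placed as a decoration at the vertex $i$. Then $\chi_i(m)=-E(M)_i\,\sL$ in all dimensions, both sides being zero for odd $n$.

\section{The fiber-wise integrals}\label{sec:fib}

\subsection{A universal connection}

The Chern--Weil forms $c(a)$ need not equal the representatives $\iota(c(M))$. To absorb the difference, adjoin a variable $u_c$ of degree $|c|-1$ for each generator $c$ of $H$ with $|c|\le n$. Put $u_c=0$ for the other generators, and set
\[
W=W\fg\otimes S(u_c,du_c),\qquad\chi\colon H\to W,\quad c\mapsto c+du_c .
\]
The dgca $W$ is acyclic. A \emph{connection} in a dgca $R$ will mean a dgca map $\vartheta\colon W\to R$. Gauge transformations fix the $u_c$, so $\vartheta^g\chi=\vartheta\chi$. The \emph{trivial} connection is the augmentation.

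Extend $a$ to a map $W\to\Omega(\Fr_M)$ by sending $u_c$ to a primitive on $M$ of $\iota(c(M))-c(a)$. For $u:=u_E$ we take $\eta-\beta$, which is such a primitive since $d\beta=E(a)-\iota(\Delta)|_M$. For odd $n$ we put $u=0$. Then
\begin{equation}\label{eq:a}
a\chi(c)=\iota(c(M)),\qquad a(H^{>n})=0,\qquad
\varphi|_{\partial\FM_M(2)}=\eta+\bigl(\rho(a,\cdot)-a(u)\bigr).
\end{equation}

\subsection{Integrals for the operad}

A \emph{point} of a dgca $C$ with values in $R$ is a dgca map $C\to R$. By the Yoneda lemma, natural operations on points are the same as maps of dgcas. For a point $b\colon H\to R$, let $\sO_b(r)$ be the set of maps of dg $R$-algebras
\[
\bigl(R\otimes\Graphs_n(r),\ d+\delta+b(m)\bigr)\longrightarrow R .
\]
These sets form an operad $\sO_b$. When $b$ is the augmentation, this is the operad $\sO$ of points of $\Graphs_n$.

In the next two lemmas $R$ is $\Omega(X)$ or $W\otimes\Omega(X)$, and $x,x',g,w$ are semi-algebraic maps defined on $X$.

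\begin{lemma}\label{lem:y}
A connection $\vartheta$ in $R$ and a map $x\colon X\to\FM_n(r)$ determine an element $y(\vartheta,x)\in\sO_{\vartheta\chi}(r)$. It is natural, equivariant under permutations, and has the following properties.
\begin{enumerate}
\item $y(\vartheta,x\circ_ix')=y(\vartheta,x)\circ_iy(\vartheta,x')$.
\item $y(\vartheta,gx)=y(\vartheta^g,x)$ for $g\colon X\to G$.
\item If $\vartheta$ is trivial, $y$ is the map of Theorem~\ref{thm:K}.
\item If $\vartheta$ is pulled back from $a$, then $y$ is given by the same integrals with $\rho(\vartheta,\cdot)-\vartheta(u)$ on the edges.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to construct $y$ for $R=W\otimes\Omega(\FM_n(r))$ and pull it back. For $r\ge2$ and a graph $\Gamma$ with $l$ internal vertices, put
\[
I(\Gamma)=\int_{\FM_n(r+l)\to\FM_n(r)}\prod_{jk}\rho_{jk},\qquad\text{where }\rho_{jj}=0 .
\]
For $r\le1$ let $I(\Gamma)$ be the coefficient of the edgeless graph. The proofs in \cite[Chapter 9]{LV} that Kontsevich's integral is well defined, multiplicative and compatible with cocomposition use only Fubini's formula and the dimension rule. They apply verbatim with coefficients in $W$. Thus $I$ satisfies (1), and it satisfies (2) by \eqref{eq:rho} and base change.

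We claim that $dI=I\circ(\delta+Z)$. For $r\le1$ both sides vanish, since coderivations are annihilated by the counit. For $r\ge2$ apply Stokes' formula. The equation $d\rho=-E$ contributes $-E\sL$. On a boundary face of the fiber a set of vertices collapses, and it contains either at most one external vertex or all of them. The face contributes a factor $\int_{\FM_n(v)}\prod\rho_{jk}$, attached to the collapsed subgraph $\gamma$ in the first case and to the quotient graph $\gamma$ in the second. A single edge gives $\pm1$, which produces $\delta$. The factor vanishes by the dimension rule if $\gamma$ is disconnected or has a cut vertex. It also vanishes if $\gamma$ has a bivalent vertex $i$, with neighbors $j,k$: by \eqref{eq:rho}, Kontsevich's reflection $x_i\mapsto x_j+x_k-x_i$ reverses its sign. The remaining terms are the action of $Z+E\sL$, proving the claim.

Now define
\[
y=I\circ e^\xi\circ(1-u\sL).
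\]
The automorphism $1-u\sL=e^{-u\sL}$ replaces each non-tadpole edge $\epsilon_{jk}$ by $\epsilon_{jk}-u$. Since $\chi(m)=m-du\,\sL$, it intertwines $d+\delta+\chi(m)$ with $d+\delta+m$. By Theorem~\ref{thm:KW} and the claim, $y\in\sO_\chi(r)$. Both $e^\xi$ and $1-u\sL$ are automorphisms of Hopf cooperads with gauge invariant coefficients, so (1) and (2) persist. In (3) and (4) the connection annihilates $H^{>n}$. Hence $e^\xi$ becomes the identity by \eqref{eq:xi}, and both statements follow.
\end{proof}

\subsection{Integrals for the module}

The rule \eqref{eq:collapse} also defines a collapse map
\[
\Graphs_M(r+s-1)\to\Graphs_M(r)\otimes\Graphs_n(s),
\]
in which the decorations of collapsed vertices move to the new vertex $*=i$. For $w\colon X\to\FM_M^{\fr}(r)$, write $\omega_M(w)$ for the pullback of $\omega_M$, and $a_i$ for the pullback of $a$ by the $i$-th frame. By \eqref{eq:a}, $a_i\chi=\omega_M(w)\chi_i$.

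\begin{lemma}\label{lem:ins}
Let $z$ be a point of $\Graphs_M(r)$ and $y\in\sO_{z\chi_i}(s)$. Composing the collapse map with $z\otimes y$ gives a point $z\circ_iy$ of $\Graphs_M(r+s-1)$. Moreover
\[
\omega_M(w\circ_ix)=\omega_M(w)\circ_iy(a_i,x).
\]
\end{lemma}

\begin{proof}
Before relations are imposed, the collapse map is multiplicative and coassociative. It commutes with edge contraction by the operadic twisting construction \cite[\S4]{CW}. It also respects the relations. A univalent undecorated internal vertex gives zero in whichever factor it lands. A component without external vertices either lies entirely in the first factor or gives zero in the second.

It remains to compare \eqref{eq:cut} with the twist by $\chi_i(m)=-E(M)_*\sL$. This can be done on a single edge, and only the case \eqref{eq:collapse} needs checking. The right side of \eqref{eq:collapse} has differential $(E(M)_*-\Delta_{**})-E(M)_*$ if $j\ne k$, and $E(M)_*-\Delta_{**}$ if $j=k$. These are the images of \eqref{eq:cut}. So $z\circ_iy$ is a point.

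For the formula, let $\Gamma$ have $l$ internal vertices, and suppose $s\ge2$. Over $w\circ_ix$, the fiber of integration is a union of pieces indexed by the set $J$ of internal vertices lying in the infinitesimal cluster. The pieces overlap in lower dimension. Each is the product of the fiber of $\FM_M(r+l-|J|)\to\FM_M(r)$ and the fiber of $\FM_n(s+|J|)\to\FM_n(s)$. On such a piece, \eqref{eq:a} shows that a non-tadpole edge inside the cluster carries
\[
\eta_*+\bigl(\rho(a_i,\cdot)-a_i(u)\bigr)_{jk},
\]
while a tadpole inside the cluster carries $\eta_*$. By Lemma~\ref{lem:y}(4), these are the images of \eqref{eq:collapse}. All other edges, and all decorations, see the cluster as the point $*$. Fubini's formula gives the claim. For $s=1$ it is the counit axiom. For $s=0$ it says that adding an isolated external vertex pulls the integral back.
\end{proof}

\section{The framed configuration module}\label{sec:framed}

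\subsection{The graphical model}

Let $\hat H$ be the bar construction on $H$ with the shuffle product. It is the Hopf algebra $\hat H(G)$ of \cite{CDIW}. Its graded dual $U$ is the free algebra on primitive generators dual to $\tilde H$, all of negative degree. The canonical element $\mu\in H\hotimes U$ satisfies $d\mu+\mu^2=0$. Sending $\mu$ to $m$ makes $U$ act on $\Graphs_n$.

Let $\hat K=H\otimes\hat H$ be the acyclic one-sided bar construction. A point of $\hat K$ lying over $b\colon H\to R$ is a group-like element $p\in R\hotimes U$ of degree $0$ with
\[
dp=-b(\mu)\,p .
\]
We call $p$ a \emph{frame} over $b$. The points of $\hat H$ are the closed group-like elements of degree $0$. The equation has two immediate consequences.
\begin{itemize}
\item If $p,p'$ are frames over the same $b$, then $p^{-1}p'$ is closed, so it is a point of $\hat H$.
\item On $R\otimes\Graphs_n$ we have $(d+\delta+b(m))\,p=p\,(d+\delta)$. Hence $x\mapsto p\cdot x:=x\circ p^{-1}$ is an isomorphism of operads $\sO\to\sO_b$.
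\end{itemize}
In particular the points $h$ of $\hat H$ act on $\sO$, and $(ph)\cdot x=p\cdot(h\cdot x)$.

The cooperad $\Graphs_n^{\fr}(r)=\Graphs_n(r)\otimes\hat H^{\otimes r}$ is the semidirect product for this action. The comodule is
\[
\Graphs_M^{\fr}(r)=\Graphs_M(r)\otimes_{H^{\otimes r}}\hat K^{\otimes r}.
\]
Its points are the tuples $(z;p_1,\dots,p_r)$ with $p_i$ a frame over $z\chi_i$. The coactions are given on points by
\begin{align*}
(z;p_1,\dots,p_r)\circ_ih&=(z;p_1,\dots,p_ih,\dots,p_r),\\
(z;p_1,\dots,p_r)\circ_ix&=\bigl(z\circ_i(p_i\cdot x);\,p_1,\dots,p_i,\dots,p_i,\dots,p_r\bigr).
\end{align*}
This is the model of \cite[\S4.3]{CDIW}. There one first tensors $\hat K$ over $H$ with a model $A$ of $M$ and then tensors over $A$, which gives the same result.

For a tree $T$ let $C(T)$ be the tensor product of one factor per vertex: $\Graphs_n(r)$ if it is round, $\hat H$ if it is square, and $\Graphs_M^{\fr}(r)$ if it is marked. The moves act on points of $C(T)$ by the same formulas as on $X(T)$.

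\subsection{Forms with a connection}

Put
\[
\Omega_W(T)=\begin{cases}W\otimes\Omega(X(T))&\text{if $T$ is unmarked,}\\ \Omega(X(T))&\text{if $T$ is marked.}\end{cases}
\]
Attach a connection $\vartheta_e$ in $\Omega_W(T)$ to each edge $e$, working upwards. The root edge of an unmarked tree carries the inclusion of $W$. The $i$-th input of a marked vertex carries $a_i$. The connection is unchanged across a round vertex. Across a square vertex labelled $g$, it changes from $\vartheta$ to $\vartheta^g$.

Isomorphisms and moves act by pullback of forms, and by the identity on $W$. If cutting $T$ at $e$ gives a lower tree $T_1$ and an upper tree $T_2$, define
\[
\Omega_W(T_1)\otimes\Omega_W(T_2)\to\Omega_W(T)
\]
in the same way, except that the factor $W$ of $T_2$ is mapped by $\vartheta_e$.

Each of these maps \emph{takes the connection on an edge to the connection on the corresponding edge}. Indeed, $(\vartheta^g)^{g'}=\vartheta^{gg'}$, and rotating the $i$-th frame by $g$ changes $a_i$ to $a_i^g$. Consequently a composite is determined by its underlying map of spaces and its correspondence of edges, so the construction is functorial.

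The inclusion $\Omega(X(T))\to\Omega_W(T)$ commutes with all these maps. It is a quasi-isomorphism because $W$ is acyclic. By the K\"unneth theorem, the cut maps of $\Omega_W$ are then quasi-isomorphisms too.

\subsection{The zigzag}

Choose a dgca map $\kappa\colon\hat K\to W$ extending $\chi$. One exists because the shuffle algebra $\hat H$ is free on generators of positive degree, and the differential of $\hat K$ lowers word length. By induction on word length, the differential of a generator is sent to a cocycle of positive degree in $W$, and we send the generator to any primitive of it.

Each edge $e$ of $T$ now carries a frame $p_e=\vartheta_e\kappa$ over $\vartheta_e\chi$. We define $\Phi_T\colon C(T)\to\Omega_W(T)$ by giving one point for each vertex:
\begin{align*}
&\text{square, with output $e$ and input $e'$:}&&p_e^{-1}p_{e'},\\
&\text{round, with output $e$ and label $x$:}&&p_e^{-1}\cdot y(\vartheta_e,x),\\
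&\text{marked, with inputs $e_1,\dots,e_r$ and label $w$:}&&(\omega_M(w);p_{e_1},\dots,p_{e_r}).
\end{align*}
The first makes sense because $\vartheta_{e'}\chi=\vartheta_e\chi$, and the last because $a_i\chi=\omega_M(w)\chi_i$.

\begin{prop}\label{prop:nat}
The maps $\Phi_T$ commute with isomorphisms, cuts and moves.
\end{prop}

\begin{proof}
The point at a vertex depends only on its label and on the adjacent connections, and all operations preserve connections. This settles isomorphisms, cuts and (M3). It also reduces the other moves to the two vertices involved.

There are four cases of (M1). For two squares, $(p_e^{-1}p_{e'})(p_{e'}^{-1}p_{e''})=p_e^{-1}p_{e''}$. For two round vertices, all adjacent edges carry the same frame $p$, and we use Lemma~\ref{lem:y}(1) together with the fact that $p^{-1}$ is a map of operads. For a square above the marked vertex, $p_e(p_e^{-1}p_{e'})=p_{e'}$. For a round vertex on the $i$-th input $e$ of the marked vertex, Lemma~\ref{lem:ins} gives
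\[
\omega_M(w)\circ_i\bigl(p_e\cdot p_e^{-1}\cdot y(a_i,x)\bigr)=\omega_M(w\circ_ix),
\]
and the new inputs carry the frame $p_e$ on both sides.

For (M2), let the square have label $g$, output $e$ and input $e'$. By Lemma~\ref{lem:y}(2),
\[
(p_e^{-1}p_{e'})\cdot p_{e'}^{-1}\cdot y(\vartheta_e^g,x)=p_e^{-1}\cdot y(\vartheta_e,gx).
\]
Each new square carries $p_e^{-1}p_{e'}$ on both sides.
\end{proof}

\begin{prop}\label{prop:qi}
The maps $\Phi_T$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
By cutting, we may assume that $T$ has one vertex. If it is unmarked, compose with the augmentation of $W$, which is a quasi-isomorphism. The root connection becomes trivial, and its frame becomes $1$ because $U^0=\R$.

For a round vertex we obtain the map of Theorem~\ref{thm:K}, by Lemma~\ref{lem:y}(3).

For a square vertex we obtain the map $\hat H\to\Omega(G)$ given by evaluating $\kappa$ on the Maurer--Cartan form $g^{-1}dg$, with $u_c=0$. Since $H$ is polynomial, the cohomology of $\hat H$ is the exterior algebra on the one-letter words $[c]$, where $c$ runs over the generators. We have $d[c]=\pm c$ in $\hat K$, so $\kappa[c]$ reduces to a primitive of $\pm c$ in $W\fg$. By the transgression theorem of Cartan and Chevalley \cite[Chapter VI]{GHV}, such primitives evaluate to free generators of $H(G)$. This settles the case.

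For a marked vertex, consider the Koszul complex $H\otimes\Lambda([c])\subset\hat K$. Both are semifree resolutions of $\R$ over $H$, so the inclusion is an $H$-linear homotopy equivalence. We may thus replace $\Graphs_M^{\fr}(r)$ by $\Graphs_M(r)\otimes\Lambda$ with its twisted differential, where $\Lambda=\Lambda([c])^{\otimes r}$ is finite dimensional. Filtering by word length in $\Lambda$ and using Theorem~\ref{thm:CW}, we may next replace $\Graphs_M(r)$ by $\Omega(\FM_M(r))$.

The resulting map
\[
\Omega(B)\otimes\Lambda\longrightarrow\Omega\bigl(\FM_M^{\fr}(r)|_B\bigr)
\]
is defined for every closed semi-algebraic subset $B\subset\FM_M(r)$. When $B$ is a point it is a quasi-isomorphism by the square case, since $a$ restricts to the Maurer--Cartan form on a fiber. It is therefore one when $B$ is a simplex. Both sides satisfy Mayer--Vietoris, so induction over a semi-algebraic triangulation concludes the proof.
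\end{proof}

The two propositions, with the description of trees in Section~\ref{sec:trees}, give the main result.

\begin{thm}\label{thm:main}
The maps
\[
C(T)\xrightarrow{\ \Phi_T\ }\Omega_W(T)\longleftarrow\Omega(X(T))
\]
are quasi-isomorphisms commuting with all isomorphisms, moves and cuts. In particular, $(\Graphs_M^{\fr},\Graphs_n)$ is a model of $(\FM_M^{\fr},\FM_n)$, the coactions of $\hat H$ on this pair model the actions of $\SO(n)$, and $(\Graphs_M^{\fr},\Graphs_n^{\fr})$ is a model of $(\FM_M^{\fr},\FM_n^{\fr})$. \qed
\end{thm}

\section{The choice of propagator}\label{sec:prop}

We built $\Graphs_M$ from an adapted propagator. The same normalization is implicit in \cite{CDIW}, whose Appendix B treats the fiber-wise integrals as pullbacks of the equivariant ones. For $n=3$ we make no claim about other propagators. In the remaining dimensions the normalization can be dropped.

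\begin{prop}
For $n\ne3$, the three assertions about models in Theorem~\ref{thm:main} hold for every propagator.
\end{prop}

\begin{proof}
Let $\varphi_0$ be adapted and $\varphi_1$ arbitrary. By Lefschetz duality, $H^{n-1}(M^2)\to H^{n-1}(\FM_M(2))$ is bijective. Hence $\varphi_1-\varphi_0=\iota(\lambda)+d\zeta$ for some $\lambda\in H(M)^{\otimes2}$. Pair this equation with $\iota(\alpha)_1\iota(\alpha')_2$, of total degree $n+1$. The left side gives zero by the definition of a propagator. So does $d\zeta$, by Stokes' formula, since $\iota(\alpha)\iota(\alpha')=0$ on $M$. Thus $\lambda=0$. We may take $\zeta$ to have the same symmetry as a propagator.

If $n=2$, roundness makes $\zeta$ constant on the boundary circles, so $\varphi_1$ is itself adapted.

If $n\ge4$, repeat the construction of $\Graphs_M$ over $\R[t,dt]$, using $\varphi_0+d(t\zeta)$ and the same $\eta$. In Stokes' formula we need each collapsing subgraph $\gamma$ other than an edge to contribute zero. Tadpoles only contribute factors from the base, so we may assume that $\gamma$ has none. If $\gamma\notin\GC_n^+$, the vanishing follows as in Lemma~\ref{lem:y}. Otherwise the contribution lies in $\R[t,dt]\otimes\Omega(M)$ and has degree $1-|\gamma|\ge2n-2>n+1$ by \eqref{eq:deg}, so it is zero.

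We obtain a differential on $\R[t,dt]\otimes\Graphs_M$, with the same maps $\chi_i$ and the same collapse maps. Evaluation at $t=0$ or $t=1$ is a quasi-isomorphism, as one sees by filtering by the number of edges. It remains one after tensoring with $\hat K^{\otimes r}$ over $H^{\otimes r}$, and it commutes with the coactions.
\end{proof}

\appendix

\section{Comparison of conventions}\label{app}

We stated Theorems~\ref{thm:K} and \ref{thm:CW} for the graph complexes used in \cite{CDIW}, where they are recalled in this form. The original references treat tadpoles and low valences differently. The standard arguments of \cite[\S3]{W} show that this does not affect the cohomology. Here are the details for $\Graphs_M$.

The complex $\mathcal G$ of \cite{CW} has no tadpoles and no valence condition. Allowing tadpoles gives a complex $\mathcal G'$, with maps $\mathcal G\to\mathcal G'\to\Graphs_M$. Stokes' formula extends to $\mathcal G'$ because $d\eta$ is the image of the tadpole differential \eqref{eq:cut}.

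Call a maximal string of undecorated bivalent internal vertices, together with its end, an \emph{antenna} if it ends in an undecorated univalent internal vertex (first kind) or in a tadpole (second kind). Its length is its number of non-tadpole edges, which may be $0$ for the second kind. The kernel of $\mathcal G'\to\Graphs_M$ is spanned by graphs with an antenna of the first kind. The cokernel of $\mathcal G\to\mathcal G'$ is spanned by graphs with one of the second kind.

Filter by the number of edges outside antennas of the given kind, after first filtering by the number of tadpoles in the second case. The graded differential shortens one antenna by one edge. Its coefficient is $\pm1$ on even lengths for the first kind and on odd lengths for the second, and is $0$ otherwise. The complex of a single antenna is therefore acyclic, and so are the kernel and the cokernel.

Two remarks apply to Theorem~\ref{thm:KW}. First, one may compute $Z$ in the Cartan model of a maximal torus, as in \cite{KW}, since its coefficients are invariant polynomials. Two equivariant angular forms with the symmetry \eqref{eq:rho} and the same differential differ by an exact form $d\zeta$. The family $\rho+d(t\zeta)$ then gives a gauge equivalence between their integrals.

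Second, \cite{CDIW} quotes the theorem in the larger Lie algebra that allows bivalent vertices. That version implies ours. In loop order at least $2$ the inclusion of $\GC_n^+$ is a quasi-isomorphism \cite[Proposition 3.4]{W}. By the Goldman--Millson theorem \cite{DR}, it suffices to find a gauge equivalence without terms of loop order $1$. For even $n$ the nonzero one-loop graphs have odd degree, so they cannot occur. For odd $n$, the map $-1$ of $\R^n$ shows that $Z$, like $m$, is fixed by $\sigma=(-1)^{\text{loop order}}$. If $g$ takes $m$ to $Z$, then so does the $\sigma$-invariant element $g\,(g^{-1}\sigma(g))^{1/2}$.

\end{document}
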